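\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\action}{\curvearrowright}

\title{\bf Higher Vector Bundles via Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of del Hoyo and Trentinaglia that identifies representations up to homotopy of a higher Lie groupoid with higher vector bundles carrying a normal weakly flat cleavage. We describe the semi-direct product as the space that classifies twisted cocycles. Conversely, we obtain from a cleavage a cochain $\theta$, by iterating one operator that rotates the faces of a simplex. Representations and their morphisms are then both recovered by dividing by $\theta$.
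\end{abstract}

\tableofcontents

\section{Introduction}

Representations up to homotopy \cite{ac} let a Lie groupoid act on a chain complex of vector bundles, at the price of a sequence of coherence equations. For complexes with two terms, Gracia-Saz and Mehta \cite{gsm} showed that these equations describe a geometric object, a VB-groupoid, in the coordinates given by a cleavage. Del Hoyo and Trentinaglia found the general statement, which also contains the Dold-Kan correspondence. Its terms are recalled in Sections \ref{sec:hvb} to \ref{sec:sdp}.

\begin{theorem}[{\cite[Thm 1.1]{dht}}]\label{thm:main}
Let $G$ be a higher Lie groupoid. Write $Rep^\infty_{\geq0}(G)$ for the category of its representations up to homotopy in nonnegative degrees, and $VB^\infty_+(G)$ for that of higher vector bundles over $G$ with a normal weakly flat cleavage, and weakly flat morphisms. Then the semi-direct product is a well-defined functor
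$$\ltimes:Rep^\infty_{\geq0}(G)\to VB^\infty_+(G),$$
and it is an equivalence of categories.
\end{theorem}

The proof in \cite{dht}, the only previous one that we know, introduces the semi-direct product by formulas, checks the simplicial identities case by case, and fills horns by counting ranks. For the converse, it builds $n$ push-forward operators on $n$-simplices, proves commutation relations among them, composes them into a retraction, and computes the face $d_0$ on each type of homogeneous vector. Morphisms call for a further study of the push-forwards.

Our proof is organized around a single equation,
$$b\theta=R\cdot\theta .$$
Here $\theta$ is a cochain on the total space, $b$ is the alternating sum of all faces but the last, and the dot is a cup product. Given $R$, the semi-direct product is the space carrying the universal solution $\theta$, so the simplicial identities hold by construction. Given a bundle with a cleavage, we first construct $\theta$ and then solve for $R$. The construction of $\theta$ uses one operator $S$, which permutes faces cyclically and moves a simplex into the fiber over its last vertex after a full turn (Proposition \ref{prop:theta}). To solve for $R$ we show that every cochain satisfying a simple vanishing condition is uniquely a multiple of $\theta$ (Proposition \ref{prop:division}). The coherence equations then follow from $b^2=0$, and the same division handles morphisms. No result of \cite{dht} is assumed, nor is the Dold-Kan theorem.

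Several ingredients have earlier sources. Describing simplices as cocycles on $\Delta[n]$ is Kan's form of the Dold-Kan inverse \cite{kan}, and versions with local coefficients are classical \cite{gitler}. The algebra of Section \ref{sec:cochains} is that of twisting cochains \cite{brown,ac}. It appears with the same signs in \cite[\S2.2]{t}, a paper that proves the independence of the splitting from the cleavage, a question not treated here. Coordinates indexed by the faces through the vertex $0$ come from \cite{dht}, and our operator $H$ is a variant of the transports used there. Passing from an extra degeneracy to a cyclic operator is the mechanism behind the duplicial modules of Dwyer and Kan \cite{dk}. Projectable cochains were introduced for VB-groupoids in \cite{gsm} and extended to semi-direct products over Lie groupoids in \cite{dhos}, and the descriptions given there are the closest precedents of Proposition \ref{prop:division}. The new point is to construct $\theta$ directly from the cleavage, so that such a description is available before any representation is known.

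\smallskip

{\bf Organization: }
Section \ref{sec:hvb} recalls higher vector bundles and the coordinates given by a cleavage. Section \ref{sec:cochains} presents representations up to homotopy through their cochains. Section \ref{sec:sdp} constructs the functor $\ltimes$, and Section \ref{sec:splitting} proves that it is an equivalence.

\section{Higher vector bundles and cleavages}\label{sec:hvb}

We fix notations, recall from \cite[\S5]{dht} the category $VB^\infty_+(G)$, and use a cleavage to put linear coordinates on a bundle.

\medskip

Faces and degeneracies are written $d_i=\delta_i^*$ and $u_j=\upsilon_j^*$, and $\iota_n$ is the identity of $[n]$. If $x$ is an $n$-simplex and $\alpha:[k]\to[n]$, we put $x|_\alpha=\alpha^*x$, and we identify an injective $\alpha$ with its image. The front and back faces of $x$ are $s_kx=x|_{\{0,\dots,k\}}$ and $t_kx=x|_{\{n-k,\dots,n\}}$. Throughout, $G$ is a {\bf higher Lie groupoid}, that is, a simplicial manifold whose horn maps are surjective submersions.

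Let $V\to G$ be a simplicial vector bundle, with fiber $V^g$ at $g\in G_n$. An {\bf $(n,k)$-horn over $g$} is a lift to $V$ of the restriction of $g$ to $\Lambda^k[n]$, and a {\bf filling} is a vector of $V^g$ extending it. We call $V$ a {\bf higher vector bundle} of order $N$ if all these horns have fillings, unique when $n>N$. As in \cite{dht}, orders are finite. Morphisms are smooth, fiberwise linear simplicial maps over $G$.

\begin{definition}
A {\bf cleavage} is a family of sub-bundles $C_n\subset V_n$, $n\geq1$, such that for $k<n$ each $(n,k)$-horn over each $g\in G_n$ has exactly one filling in $C_n$. We put $C_0=0$, call the vectors of $C$ {\bf thin}, and set
$$P_n=\{v\in V_n:\ s_kv\text{ is thin for all }0\leq k\leq n\}.$$
The cleavage is {\bf normal} if degenerate simplices are thin. It is {\bf weakly flat} if $d_0v$ is thin whenever $v\in P_n$ and $d_1v,\dots,d_nv$ are thin. A morphism $\phi:(V,C)\to(V',C')$ is {\bf weakly flat} if $\phi(P)\subset C'$. Since $P$ is stable under front faces, this amounts to $\phi(P)\subset P'$.
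\end{definition}

Write $Q_n=V_n/C_n$, and $[v]$ for the class of $v$. For $g\in G_n$ let $K_k^g\subset V^g$ be the common kernel of the faces $d_i$, $i\neq k$. By the definition of a cleavage,
\begin{equation}\label{eq:complement}
V^g=C^g\oplus K^g_k\qquad(k<n).
\end{equation}

\begin{lemma}\label{lem:coordinates}
The map $v\mapsto([v|_\alpha])_\alpha$ is an isomorphism of vector bundles over $G_n$,
$$V_n\cong\bigoplus_{0\in\alpha\subset[n]}\alpha^*Q_{\dim\alpha},$$
where the summand $\alpha$ has fiber $Q^{g|_\alpha}$ at $g$. We call the classes $[v|_\alpha]$, $0\in\alpha$, the {\bf coordinates} of $v$.
\end{lemma}

\begin{proof}
The map is smooth and linear, so we work in a fiber $V^g$. The simplex $\Delta[n]$ is built from the vertex $0$ by attaching the other faces $\alpha\ni0$ in order of increasing dimension, each along its $0$-horn; the step $\alpha$ adds the faces $\alpha$ and $\alpha\setminus\{0\}$. A lift of $g$ is thus a vector over $s_0g$ followed by a sequence of fillings. By \eqref{eq:complement}, the fillings available at the step $\alpha$ map bijectively to $Q^{g|_\alpha}$.
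\end{proof}

\section{Representations up to homotopy and their cochains}\label{sec:cochains}

We introduce a product and a coboundary, and use them to write the axioms of a representation up to homotopy. Graded vector bundles $E=\bigoplus_{n=0}^NE_n$ live over $G_0$.

\medskip

Let $X\to G$ be a map of simplicial sets. An $E$-valued {\bf cochain} of degree $p$ on $X$ assigns to each $x\in X_n$, for all $n\geq0$, a vector $c(x)\in E_{n+p}$ over the image of the last vertex of $x$. It is {\bf normalized} if it vanishes on degenerate simplices. An {\bf operator} $A:E\to F$ of degree $p$ is a family of linear maps
$$A^g:E_k^{s_0g}\to F_{k+m+p}^{t_0g}\qquad(g\in G_m,\ \ k,m\geq0),$$
smooth in $g$. We write $A_m$ for its restriction to $G_m$, and $A^x$ for its value at the image of $x\in X$. For $x\in X_n$ and $g\in G_m$ we set $\bar A^g=(-1)^mA^g$ and
\begin{align*}
(A\cdot c)(x)&=\sum_{k=0}^nA^{t_{n-k}x}c(s_kx), & (bc)(x)&=\sum_{i=0}^{n-1}(-1)^{n-1-i}c(d_ix),\\
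(A\cdot B)^g&=\sum_{k=0}^mA^{t_{m-k}g}B^{s_kg}, & (\partial A)^g&=\sum_{i=1}^{m-1}(-1)^{m-1-i}A^{d_ig}.
\end{align*}
The product is associative, and $b^2=0$ by the usual cancellation. Both $b$ and the product commute with pulling back cochains along simplicial maps over $G$.

\begin{lemma}
For every operator $A$ and cochain $c$,
\begin{equation}\label{eq:leibniz}
b(A\cdot c)=\bar A\cdot bc+\partial A\cdot c.
\end{equation}
If $c$ is normalized and $x\in X_n$, then
\begin{equation}\label{eq:degenerate}
(bc)(u_jx)=\begin{cases}0&j<n\\ c(x)&j=n,\end{cases}
\qquad\quad
(A\cdot c)(u_jx)=\sum_{k=0}^jA^{u_{j-k}t_{n-k}x}c(s_kx).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in X_n$ we have
$$b(A\cdot c)(x)=\sum_{0\leq i,k<n}(-1)^{n-1-i}A^{t_{n-1-k}d_ix}c(s_kd_ix).$$
When $i\leq k$ we have $t_{n-1-k}d_i=t_{n-1-k}$ and $s_kd_i=d_is_{k+1}$, and these terms add up to $(\bar A\cdot bc)(x)$. When $i>k$ we have $t_{n-1-k}d_i=d_{i-k}t_{n-k}$ and $s_kd_i=s_k$, and these add up to $(\partial A\cdot c)(x)$.

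As for \eqref{eq:degenerate}, the simplex $d_iu_jx$ equals $x$ if $i\in\{j,j+1\}$ and is degenerate otherwise. The simplex $s_ku_jx$ is degenerate if $k>j$. If $k\leq j$ it equals $s_kx$, and $t_{n+1-k}u_jx=u_{j-k}t_{n-k}x$.
\end{proof}

\begin{definition}
A {\bf representation up to homotopy} $R:G\action E$ is an operator $R:E\to E$ of degree $-1$ such that
\begin{enumerate}
\item[RH1)] $R$ is the identity on degenerate edges, and zero on degenerate simplices of higher dimension;
\item[RH2)] $\bar R\cdot R+\partial R=0$.
\end{enumerate}
A {\bf morphism} $\psi:R\to R'$ is an operator $\psi:E\to E'$ of degree $0$ such that
\begin{enumerate}
\item[RH3)] $\psi$ is zero on degenerate simplices;
\item[RH4)] $R'\cdot\psi=\bar\psi\cdot R+\partial\psi$.
\end{enumerate}
Morphisms are composed with the product of operators.
\end{definition}

Evaluating RH2) and RH4) at $g\in G_m$ and multiplying by $(-1)^m$ gives the equations of \cite[\S4]{dht}.

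Given $R$, the {\bf defect} of a normalized cochain $c$ of degree $0$ is $z=bc-R\cdot c$, and $c$ is a {\bf cocycle} if $z=0$. The defect is normalized, by \eqref{eq:degenerate} and RH1). By \eqref{eq:leibniz} and RH2) it satisfies
\begin{equation}\label{eq:bianchi}
bz+\bar R\cdot z=-(\partial R+\bar R\cdot R)\cdot c=0.
\end{equation}

\section{The semi-direct product construction}\label{sec:sdp}

We define the semi-direct product as a space of cocycles, fill its horns, and recover the formulas of \cite{dht}. We fix a representation up to homotopy $R$ on $E=\bigoplus_{n=0}^NE_n$.

\begin{definition}
The {\bf semi-direct product} $W=G\ltimes_RE$ is the simplicial set over $G$ whose fiber $W^g$ at $g\in G_n$ is the vector space of cocycles on $g:\Delta[n]\to G$. Its structure maps are the pullbacks of cocycles. Its {\bf tautological cochain} is given by $\theta(c)=c(\iota_n)$.
\end{definition}

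Since $\theta(c|_\alpha)=c(\alpha)$, the cochain $\theta$ pulls back to $c$ along each simplex $c:\Delta[n]\to W$. So $\theta$ is a cocycle, and it is {\bf universal}: $\phi\mapsto\phi^*\theta$ is a bijection from simplicial maps $X\to W$ over $G$ to cocycles on $X$. The inverse sends a cocycle $c$ to the map $\phi(x)(\alpha)=c(x|_\alpha)$. In particular, a horn in $W$ is a cocycle on $\Lambda^k[n]$.

\begin{lemma}\label{lem:horns}
Consider an $(n,k)$-horn in $W$ over $g\in G_n$.
\begin{enumerate}[i)]
\item If $k<n$, then for each $a\in E_n^{t_0g}$ it has exactly one filling $c$ with $\theta(c)=a$.
\item If $k=n$, then it has a filling, which is unique if $n>N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extending the horn to a normalized cochain $c$ on $\Delta[n]$ means choosing $a=c(\iota_n)$ and $f=c(\delta_k)$. The defect $z$ of $c$ is normalized and vanishes on the horn, so $c$ is a filling if and only if $z(\iota_n)=0$ and $z(\delta_k)=0$.

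i) The vector $f$ occurs once in $z(\iota_n)$, with coefficient $\pm1$. Hence for each $a$ exactly one $f$ gives $z(\iota_n)=0$. For this choice, \eqref{eq:bianchi} evaluated at $\iota_n$ reads $\pm z(\delta_k)=0$.

ii) By RH2), $R_0$ is a differential, $R_1$ consists of chain maps, and $R_1^{d_1h}$ is homotopic to $R_1^{d_0h}R_1^{d_2h}$ for $h\in G_2$. Filling in $G$ the two outer horns formed by $t_1g$ and a degenerate edge $d_1h$, and using RH1), we see that $\rho=R_1^{t_1g}$ has homotopy inverses on both sides. So its mapping cone, with differential
$$d(a,f)=(R_0a+\rho f,\,-R_0f),$$
is acyclic. Let $z_0$ be the defect for the choice $a=0$, $f=0$, and put $y=(z_0(\iota_n),-z_0(\delta_n))$. The equations for a filling are $d(a,f)=y$, while \eqref{eq:bianchi} evaluated at $\iota_n$ and $\delta_n$ says that $dy=0$. Thus a solution exists. Two solutions differ by the boundary of a vector of $E_{n+1}\oplus E_n$, which is zero if $n>N$.
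\end{proof}

\begin{theorem}\label{thm:sdp}
The semi-direct product $W$ is a higher vector bundle of order $N$, and $C^{can}=\ker\theta$ is a normal weakly flat cleavage. They agree with those of \cite[\S6]{dht}.
\end{theorem}

\begin{proof}
Build $\Delta[n]$ by $0$-horns as in the proof of Lemma \ref{lem:coordinates}. By Lemma \ref{lem:horns} i), the values $\pi_\alpha(c)=c(\alpha)$, $0\in\alpha$, give a linear isomorphism
\begin{equation}\label{eq:sum}
W^g\cong\bigoplus_{0\in\alpha\subset[n]}E_{\dim\alpha}^{t_0(g|_\alpha)},
\end{equation}
which makes $W_n$ a smooth vector bundle over $G_n$. Let $\beta$ be a face of dimension $l$ containing $0$. By definition $\pi_\beta d_i=\pi_{\delta_i\beta}$ for $i>0$, and $\pi_\beta u_j=\pi_{\upsilon_j\beta}$, read as zero if $\upsilon_j\beta$ is not injective. The cocycle equation at $\beta'=\{0\}\cup\delta_0\beta$ gives
$$\pi_\beta d_0=(-1)^l\sum_{k=0}^{l+1}R^{t_{l+1-k}(g|_{\beta'})}\pi_{s_k\beta'}-\sum_{i=1}^l(-1)^i\pi_{\beta'\delta_i}.$$
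These formulas are smooth, and together with \eqref{eq:sum} they are the definition given in \cite{dht}, where $C^{can}_n=\ker\pi_{\iota_n}$. By Lemma \ref{lem:horns}, $W$ is a higher vector bundle of order $N$ and $\ker\theta$ is a cleavage. It is normal because $\theta$ is normalized. If $v\in P_n$ then $b\theta(v)=(R\cdot\theta)(v)=0$, so $\theta(d_0v)$ is a combination of the $\theta(d_iv)$, $i>0$. This proves weak flatness.
\end{proof}

\begin{proposition}\label{prop:functor}
A morphism $\psi:R\to R'$ gives a weakly flat morphism $\psi^\wedge:G\ltimes_RE\to G\ltimes_{R'}E'$ by the rule $\psi^\wedge(c)=\psi\cdot c$, and this makes $\ltimes$ a functor.
\end{proposition}

\begin{proof}
If $c$ is a cocycle, then $\psi\cdot c$ is normalized by \eqref{eq:degenerate} and RH3), and
$$b(\psi\cdot c)=(\bar\psi\cdot R+\partial\psi)\cdot c=R'\cdot(\psi\cdot c)$$
by \eqref{eq:leibniz} and RH4). The map $\psi^\wedge$ is simplicial because the product commutes with pullbacks, and functorial in $\psi$ because the product is associative. In the coordinates \eqref{eq:sum} it is given by the smooth formula $\pi_\beta\psi^\wedge=\sum_k\psi^{t_{l-k}(g|_\beta)}\pi_{s_k\beta}$, as in \cite{dht}. It is weakly flat because $(\psi^\wedge)^*\theta'=\psi\cdot\theta$ vanishes on $P$.
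\end{proof}

\section{Splitting higher vector bundles}\label{sec:splitting}

Let $V\to G$ be a higher vector bundle with a normal weakly flat cleavage $C$. We construct on $V$ an analog of the tautological cochain, show how to divide by it, and deduce Theorem \ref{thm:main}.

\begin{definition}
A cochain $\xi$ on $V$ is {\bf projectable} if it is smooth and fiberwise linear, and both $\xi$ and $b\xi$ vanish on $P$. A projectable $E$-valued cochain $\theta$ of degree $0$ is {\bf fundamental} if it has kernel $C$ and induces isomorphisms $Q_n\cong t_0^*E_n$.
\end{definition}

A fundamental cochain is normalized, since $C$ is normal. The tautological cochain of a semi-direct product is fundamental, by the proof of Theorem \ref{thm:sdp}.

\begin{proposition}\label{prop:theta}
Let $E_n=Q_n|_{G_0}$ be the restriction of $Q_n$ to the totally degenerate simplices. Then $V$ has an $E$-valued fundamental cochain.
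\end{proposition}

\begin{proof}
Note that $E_n=0$ above the order of $V$, for there $C_n=V_n$. On $V_0=E_0$ we take $\theta=\id$. Let now $n\geq1$.

\smallskip
{\it Step 1: the rotation.} Given $v\in V^g$, $g\in G_n$, there is a unique $Hv\in V^{u_ng}$ such that
$$d_nHv=v,\qquad (Hv)|_\alpha\text{ is thin whenever }\{0,n\}\subset\alpha\subset[n+1].$$
Indeed, the first condition prescribes the coordinates with $n\notin\alpha$, and the second sets the others to zero. By Lemma \ref{lem:coordinates} the map $H$ is smooth and linear, and by uniqueness $d_iH=Hd_i$ for $0<i<n$. Define $S=d_0H:V_n\to V_n$. From $d_iS=d_0d_{i+1}H$ we get
$$(d_0Sv,\dots,d_{n-2}Sv,\,d_{n-1}Sv)=(Sd_1v,\dots,Sd_{n-1}v,\,d_0v).$$
After $n$ iterations each entry is back in its place, and has received $S$ at every step but one:
\begin{equation}\label{eq:turn}
d_iS^nv=S^{n-1}d_iv\qquad(0\leq i<n).
\end{equation}
Moreover, $S$ covers $d_0u_n$, which replaces the vertices $(0,1,\dots,n)$ of $g$ by $(1,\dots,n,n)$. So $S^nv$ lies over the totally degenerate simplex at $t_0g$.

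\smallskip
{\it Step 2: the rotation acts on $Q_n$.} Let $L_n=\ker d_n\subset V_n$, the sub-bundle where the coordinates with $n\notin\alpha$ vanish. Then $Q_n=L_n/(L_n\cap C_n)$. If $v\in L_n$, all the coordinates of $d_{n+1}Hv$ vanish, so $d_{n+1}Hv=0$ and $Sv\in L_n$. It also follows that $Hv\in P_{n+1}$, as it is thin and its proper front faces are zero. If $v$ is moreover thin, then so are all the positive faces of $Hv$, and $Sv$ is thin by weak flatness. Thus $S|_{L_n}$ induces a smooth map $\tilde S:Q_n\to Q_n$.

This map is a fiberwise isomorphism. To see it, let $M$ be the space of thin $w\in V^{u_ng}$ with $d_iw=0$ for $i\neq0,n$. Unique thin filling of $(n+1,0)$-horns and of $(n+1,n)$-horns shows, respectively, that
$$d_n:M\to K_0^g\qquad\text{and}\qquad d_0:M\to K_{n-1}^{d_0u_ng}$$
are bijective. Since $H$ sends $K_0^g\subset L_n$ into $M$, it inverts the first map. So $S:K_0^g\to K_{n-1}^{d_0u_ng}$ is bijective, and both spaces are complements of $C$ by \eqref{eq:complement}. We define
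$$\theta(v)=\tilde S^n[v]\in E_n^{t_0g}.$$
This cochain has kernel $C$ and induces isomorphisms $Q_n\cong t_0^*E_n$.

\smallskip
{\it Step 3: $b\theta$ vanishes on $P_n$.} We may assume $n\geq2$, since $P_1=0$. Given $v\in P_n$, write $v=v'+v''$, where $v'$ carries the coordinates with $n\in\alpha$ and $v''$ the others. Then $v''\in P_n$ and its positive faces are thin. By weak flatness all its faces are thin, and $b\theta(v'')=0$.

We have $v'\in L_n\cap C_n$, so $w=S^nv'\in L_n\cap C_n$ by Step 2. Since $d_iv'\in L_{n-1}$ for $i<n$, and $d_nw=0$, equation \eqref{eq:turn} gives
$$(-1)^{n-1}b\theta(v')=\sum_{i=0}^{n-1}(-1)^i[S^{n-1}d_iv']=\Big[\sum_{i=0}^n(-1)^id_iw\Big].$$
Now $w$ lies in the fiber of $V$ over a vertex of $G$, which is a simplicial vector space. There we can form its usual normalization $(1-u_0d_1)(1-u_1d_2)\cdots(1-u_{n-1}d_n)w$. This vector is killed by $d_1,\dots,d_n$, and it is thin because $C$ is normal, so it is zero by \eqref{eq:complement}. Hence $w$ is a sum of degenerate simplices. By the simplicial identities so is $\sum_i(-1)^id_iw$, which is therefore thin. We conclude that $b\theta(v')=0$.
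\end{proof}

Given a fundamental cochain $\theta$, we can take the vectors $\theta(v|_\alpha)$, $0\in\alpha$, as the coordinates of $v$. For $g\in G_m$ and $e\in E_k^{s_0g}$, let $v_{g,e}$ be the vector over $u_0^kg\in G_{m+k}$ with coordinate $e$ at the front face $\{0,\dots,k\}$, and all other coordinates zero. For any operator $A:E\to F$, the definition of the product and \eqref{eq:degenerate} give
\begin{equation}\label{eq:test}
(A\cdot\theta)(v_{g,e})=A^ge,\qquad(A\cdot\theta)(u_{k+i}v_{g,e})=A^{u_ig}e\quad(0\leq i\leq m).
\end{equation}

\begin{proposition}\label{prop:division}
Let $\theta$ be an $E$-valued fundamental cochain. Every projectable $F$-valued cochain $\xi$ is of the form $\xi=A\cdot\theta$ for a unique operator $A:E\to F$ of the same degree.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{eq:test}. For existence, fix $n$. Since $\xi$ vanishes on $P_n$, it only depends on the coordinates at the front faces:
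$$\xi(v)=\sum_{k=0}^nB_k(g)\,\theta(s_kv)\qquad(g\in G_n,\ v\in V^g),$$
with $B_k(g)$ linear and smooth in $g$. It suffices to show that $B_k(g)=B_k(u_0^kt_{n-k}g)$, for then we can define $A^f$ on $E_k$ to be $B_k(u_0^kf)$, for all $f\in G_{n-k}$. This is clear for $k=0$.

For $1\leq k\leq n$, let $w\in V^{u_kg}$ have an arbitrary coordinate $e$ at the face $\{0,\dots,k-1,k+1\}$, and all other coordinates zero. Then $w\in P_{n+1}$. If $i>0$, each $\theta(s_ld_iw)$ is a coordinate of $w$, equal to $e$ if $i=l=k$ and to zero otherwise. For $i=0$ we use $s_ld_0w=d_0s_{l+1}w$ and $b\theta(s_{l+1}w)=0$ to get
$$\theta(s_ld_0w)=-\sum_{i=1}^l(-1)^i\theta(d_is_{l+1}w)=\begin{cases}-(-1)^ke&l=k\\0&l\neq k.\end{cases}$$
As $b\xi(w)=0$, we obtain
$$0=\sum_{i=0}^n(-1)^i\xi(d_iw)=(-1)^k\big(B_k(g)-B_k(d_0u_kg)\big)e.$$
So $B_k$ is invariant under $d_0u_k$. This map replaces the first vertices $(0,1,\dots,k)$ of $g$ by $(1,\dots,k,k)$ and keeps the rest, hence its $k$-th power is $u_0^kt_{n-k}$.
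\end{proof}

The two remaining claims of Theorem \ref{thm:main} now have the same proof: divide by $\theta$, and apply $b$.

\begin{theorem}\label{thm:splitting}
There is a representation up to homotopy $R:G\action E$ and an isomorphism $\phi:V\to G\ltimes_RE$ with $\phi(C)=C^{can}$.
\end{theorem}

\begin{proof}
Take $\theta$ as in Proposition \ref{prop:theta}. Since $b^2=0$, the cochain $b\theta$ is projectable. By Proposition \ref{prop:division}, $b\theta=R\cdot\theta$ for an operator $R$ of degree $-1$. By \eqref{eq:leibniz},
$$0=b(R\cdot\theta)=(\bar R\cdot R+\partial R)\cdot\theta,$$
and RH2) follows from \eqref{eq:test}. Also by \eqref{eq:test}, $R^{u_ig}e=b\theta(u_{k+i}v_{g,e})$ for $g\in G_m$ and $e\in E_k^{s_0g}$. By \eqref{eq:degenerate} this is zero if $i<m$, and $\theta(v_{g,e})$ if $i=m$. The latter is $e$ when $m=0$ and zero otherwise, which proves RH1).

Now $\theta$ is a cocycle for $R$, so it defines a simplicial map $\phi:V\to G\ltimes_RE$ by $\phi(v)(\alpha)=\theta(v|_\alpha)$. By Lemma \ref{lem:coordinates} and \eqref{eq:sum} this is a vector bundle isomorphism in each degree, and it carries $C=\ker\theta$ onto $C^{can}$.
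\end{proof}

\begin{proposition}\label{prop:full}
Every weakly flat morphism $\phi:G\ltimes_RE\to G\ltimes_{R'}E'$ equals $\psi^\wedge$ for a unique morphism $\psi:R\to R'$.
\end{proposition}

\begin{proof}
Let $\theta,\theta'$ be the tautological cochains. By universality, $\phi=\psi^\wedge$ if and only if $\phi^*\theta'=\psi\cdot\theta$. Since $\phi(P)\subset P'$, the cochain $\phi^*\theta'$ is projectable, so by Proposition \ref{prop:division} exactly one operator $\psi$ solves this equation. As $\psi\cdot\theta=\phi^*\theta'$ is a cocycle for $R'$, it is normalized, and
$$(R'\cdot\psi)\cdot\theta=b(\psi\cdot\theta)=(\bar\psi\cdot R+\partial\psi)\cdot\theta.$$
By \eqref{eq:test}, these two facts give RH3) and RH4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functor $\ltimes$ is well defined by Theorem \ref{thm:sdp} and Proposition \ref{prop:functor}, and fully faithful by Proposition \ref{prop:full}. It is essentially surjective by Theorem \ref{thm:splitting}, because an isomorphism matching the cleavages is weakly flat, and so is its inverse.
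\end{proof}

\begin{example}
Let $V$ be a VB-groupoid over a Lie groupoid. If $v\in V^g$ is an arrow with zero source, then $Sv=v\,0_g^{-1}$ is its right translation to the core. For an arbitrary arrow $v\in V^g$ with source $e$, and an arrow $v'\in V^{g'}$ composable with it, the equation $b\theta=R\cdot\theta$ reads
$$d_0v=R_0\theta(v)+R_1^ge,\qquad\theta(v'v)=\theta(v')+R_1^{g'}\theta(v)+R_2^{g',g}e.$$
These are the target and the multiplication of the Grothendieck construction, see \cite{gsm} and \cite[\S4]{dht}.
\end{example}

\begin{remark}
Horns of $G$ were filled only in Lemma \ref{lem:horns} ii), and the $(n,n)$-horns of $V$ played no role in this section. The proof therefore applies over any simplicial manifold $G$, in particular over a simplicial set, a case left for future work in \cite[\S4]{dht}. It shows that $Rep^\infty_{\geq0}(G)$ is equivalent to the category of simplicial vector bundles with a normal weakly flat cleavage such that $C_n=V_n$ for large $n$, and weakly flat morphisms, where the $(n,n)$-horns are no longer required to have fillings.
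\end{remark}

\end{document}
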